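\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\br}{{\bf r}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bk}{{\bf k}}
\newcommand{\db}{\bar\partial}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exact Displacement Statistics of the Vortex Glass in 1+1 Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The displacement statistics of a randomly pinned planar vortex array is derived in closed form, to all orders in the disorder, from the continuum fermion description of the random-bond dimer model. The amplitude of the $\ln^2 r$ roughness is $\frac12(1-T^2/T_g^2)^2$, and every higher cumulant is obtained throughout the glass phase. The results reproduce the two-loop amplitude and the known lowest-order cumulants. A separate calculation in the dilute regime, based on random-matrix theory, gives the same amplitude $\frac12$ at zero temperature.
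\end{abstract}

\maketitle

A plane of vortex lines pinned by point impurities is one of the simplest elastic media with a glass phase at nonzero temperature~\cite{blatter,mpaf}, and it has been realized in thin crystals of NbSe$_2$~\cite{bolle}. Below the glass temperature $T_g$ the array is ``super-rough''~\cite{co,td}. If the displacement $\theta$ is normalized so that one line spacing is $2\pi$, then
\begin{equation}
\overline{\langle[\theta(\br)-\theta(0)]^2\rangle}=A\ln^2(r/a)+O(\ln r).
\label{defA}
\end{equation}
Brackets and overline denote thermal and disorder averages, $a$ is a microscopic length, and $A$ is a universal function of $t=T/T_g$. By exact sampling of a disordered dimer model, Zeng, Leath and Hwa~\cite{zlh} confirmed this law and found $A\propto\tau^2$ for small $\tau=1-t$.

Controlled calculations have remained confined to small $\tau$. The renormalization group (RG) gives $A=2\tau^2$ at one loop~\cite{cld} and $A=2\tau^2-2\tau^3+O(\tau^4)$ at two loops~\cite{perret,rlw}. The higher cumulants are known to order $\tau^2$~\cite{lrw}. Guruswamy, LeClair and Ludwig~\cite{gll} gave an all-orders treatment of a related supersymmetric fermion model. Its translation to the vortex problem~\cite{lds}, $A=2\tau^2(1-\tau)^2$, disagrees with both the two-loop result and simulations~\cite{perret}. Rigorous results now exist for a dimer model with Gamma-distributed weights~\cite{dvp}, but they concern its free energy and path marginals and do not give the bulk roughness.

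In this letter, we solve the fermion theory while keeping a local symmetry that the dimer model has exactly. We obtain the generating functional of the displacement field, Eq.~(\ref{master}), and from it
\begin{equation}
A=\tfrac12(1-t^2)^2=2\tau^2-2\tau^3+\tfrac12\tau^4 ,
\label{main}
\end{equation}
together with all higher cumulants, Eq.~(\ref{cum}), for $0<t<1$. Perret {\it et al.}~\cite{perret} plotted the polynomial (\ref{main}), without derivation, as one possible guess for extrapolating their two-loop series. Here it is derived, and the temperature dependence of the higher cumulants is new. Our calculation is exact within the continuum field theory. Its application to the lattice rests on the usual universality assumption, stated below, and is not a mathematical theorem.

\paragraph*{The Model:}
We start from the model of Ref.~\cite{zlh}: dimer coverings of the square lattice with independent, identically distributed bond energies. The height function $h$ changes by $4$ when a plaquette is flipped, and $\theta=Gh$ with $G=2\pi/4$. The vortex temperature is measured through the stiffness $K$,
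\begin{equation}
\overline{\langle\theta_\bp\theta_{-\bp}\rangle_c}=\frac{G^2}{Kp^2}=\frac{4\pi t}{p^2},
\qquad t=\frac{K_g}{K},
\label{deft}
\end{equation}
where $K_g^{-1}=16/\pi$ and $c$ denotes the connected thermal average.

Attach a phase to every bond, so that a flux $\Phi$ threads each face. Up to a factor common to all coverings, the weight of a covering is then multiplied by $\exp(i\sum\Phi h/4)$. Writing $\Phi=\frac12\nabla^2\phi$, we have
\begin{equation}
\frac{Z[\phi]}{Z[0]}=\langle e^{iX[\phi]}\rangle,\qquad
X[\phi]=\frac1{4\pi}\int\theta\,\nabla^2\phi ,
\label{source}
\end{equation}
with $\int=\int d^2\br$. The quantity to be computed is
\begin{equation}
{\cal R}[\phi_1,\phi_2]=\overline{Z[\phi_1]/Z[\phi_2]},
\end{equation}
understood as a power series in the sources. It generates the thermal and the disorder-induced correlations separately, and ${\cal R}[\phi_1,0]$ is the full characteristic functional of $\theta$.

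In every sample $Z$ is a Kasteleyn determinant~\cite{kast}, whose continuum limit is that of a Dirac fermion with a random mass and a random imaginary vector potential~\cite{hwk,gll}. With $z=x+iy$ and $\partial=\partial/\partial z$, the action is
\begin{align}
S=\frac1\pi\int\big[&\psi_+^\dagger(\db+\bar B+f^*)\psi_+
+\psi_-^\dagger(\partial+B+f)\psi_-\nonumber\\
&+m\,\psi_+^\dagger\psi_-+m^*\psi_-^\dagger\psi_+\big].
\label{dirac}
\end{align}
The source is $\bar B=\frac12\db\phi$, $B=-\frac12\partial\phi$. The fields $m$ and $f$ are independent complex Gaussian white noises, with $\overline{m(\br)m^*(0)}=\pi g\,\delta(\br)$. Under bosonization $m$ becomes the random-phase pinning potential and $f$ the random tilt of the Cardy--Ostlund model~\cite{gll,lds}.

To represent $1/Z[\phi_2]$ we add a commuting partner to $\psi$ and form the doublet $\Psi$. The source becomes a $2\times2$ supermatrix with diagonal entries built from $\phi_1$ and $\phi_2$. On the lattice, any GL$(1|1)$ matrix may be placed on each bond. A change of basis at each site then leaves the ratio of determinants unchanged, apart from a disorder-independent factor. This gauge invariance holds for any disorder strength, and we impose it on the continuum theory.

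The symmetry and the statistical invariances of the square lattice allow just two marginal interactions, $\str(J_+J_-)$ and $\str J_+\str J_-$. Here $J_\pm=\Psi_\pm\Psi_\pm^\dagger$ and $\str M=M_{11}-M_{22}$. These are the interactions produced by $m$ and $f$. Our universality assumption is that all other lattice terms only change the values of these two couplings, so that (\ref{dirac}) describes the fixed line of the glass phase~\cite{gll,lds}. We will eliminate $g$ in favor of the measurable $t$, so its relation to the bond energies is not needed.

\paragraph*{The Solution:}
We set $f=0$ for the moment. Averaging over $m$ gives $\exp[-(g/\pi)\int\str J_+J_-]$, because $(\Psi_+^\dagger\Psi_-)(\Psi_-^\dagger\Psi_+)=-\str J_+J_-$. Following Kutasov's treatment of the non-Abelian Thirring model~\cite{kut}, we decouple this term with supermatrix fields $Q,\bar Q$:
\begin{equation}
{\cal R}\propto\int DQ\,D\bar Q\,
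\exp\Big(\Gamma[V,\bar V]+\frac1{\pi g}\int\str Q\bar Q\Big).
\label{hs}
\end{equation}
Here $V=B+Q$, $\bar V=\bar B+\bar Q$, and $e^\Gamma$ is the superdeterminant of the {\em massless} Dirac operator in this gauge field. A bar does not denote complex conjugation. The normalization is ${\cal R}[0,0]=1$.

The functional $\Gamma$ is fixed by gauge invariance, as in the work of Polyakov and Wiegmann~\cite{pw}. Its variation is
\begin{equation}
\delta\Gamma=\frac1\pi\int\str\big(\delta\bar V\langle J_+\rangle+\delta V\langle J_-\rangle\big).
\label{var}
\end{equation}
If $\bar V=\Omega^{-1}\db\Omega$, the propagator of $\Psi_+$ is $\Omega^{-1}(z)\Omega(z')/(z-z')$. We multiply it by the parallel transporter $1+(z-z')V+(\bar z-\bar z')\bar V$ and let $z'\to z$ symmetrically. This gives $\langle J_+\rangle=V-j$ with $j=\Omega^{-1}\partial\Omega$, and likewise $\langle J_-\rangle=\bar V-\bar\jmath$. The two fields obey
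\begin{equation}
\db j+[\bar V,j]=\partial\bar V,\qquad
\partial\bar\jmath+[V,\bar\jmath]=\db V .
\label{flat}
\end{equation}

For GL$(1|1)$ these equations can be solved explicitly. Write
\begin{equation}
\bar V=\begin{pmatrix}\db u_1&\bar\alpha\\ \bar\gamma&\db u_2\end{pmatrix},\qquad
V=\begin{pmatrix}\partial v_1&\alpha\\ \gamma&\partial v_2\end{pmatrix},
\end{equation}
with anticommuting off-diagonal entries, and set $u=u_1-u_2$, $v=v_1-v_2$. The supertrace of a commutator vanishes, so (\ref{flat}) gives $j_{11}-j_{22}=\partial u$. The $(12)$ element then reads $(\db+\db u)j_{12}=(\partial+\partial u)\bar\alpha$. Treating $\bar\jmath$ in the same way, we find
\begin{equation}
j_{12}=e^{-u}\Pi e^{u}\bar\alpha,\qquad
\bar\jmath_{12}=e^{-v}\Pi^{-1}e^{v}\alpha ,
\end{equation}
where $\Pi=\partial\db^{-1}$ is a unitary operator.

Neither expression depends on $\gamma$ or $\bar\gamma$, so by (\ref{var}) $\Gamma$ is exactly linear in these fields. At $\gamma=\bar\gamma=0$ the matrices are triangular and only the diagonal contributes. For each diagonal entry, (\ref{var}) integrates to $\mp(8\pi)^{-1}\int(\nabla\varphi_i)^2$ with $\varphi_i=u_i-v_i$. Hence
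\begin{align}
\Gamma={}&-\frac1{8\pi}\int\big[(\nabla\varphi_1)^2-(\nabla\varphi_2)^2\big]\nonumber\\
&+\frac1\pi\int\big[\bar\gamma\,(j_{12}-\alpha)+\gamma\,(\bar\jmath_{12}-\bar\alpha)\big].
\label{gamma}
\end{align}

The integral over the anticommuting fields is now Gaussian. The last term of (\ref{hs}) contributes $-(\pi g)^{-1}\int(\bar\gamma\alpha+\gamma\bar\alpha)$, so the total coefficient of this combination is $-1/(\pi\lambda)$, with
\begin{equation}
\lambda=g/(1+g).
\end{equation}
The integral is proportional to $\det(1-\lambda^2e^{-u}\Pi e^{u-v}\Pi^{-1}e^{v})$. After a similarity transformation by $e^{(u+v)/2}$ and normalization, it becomes $e^{{\cal D}[\varphi]}$, where $\varphi=\varphi_1-\varphi_2$ and
\begin{equation}
{\cal D}[\varphi]=\Tr\ln\frac{1-\lambda^2U}{1-\lambda^2},\quad
U=e^{-\varphi/2}\Pi e^{\varphi}\Pi^{-1}e^{-\varphi/2}.
\label{det}
\end{equation}

The diagonal fields remain. The pure-gauge combinations $u_i+v_i$ decouple from the sources. Define $\varphi_s=\varphi_1+\varphi_2$, $\phi_s=\phi_1+\phi_2$ and $\phi=\phi_1-\phi_2$. The remaining exponent is
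\begin{equation*}
{\cal D}[\varphi]-\frac1{8\pi}\int\Big[\nabla\varphi_s\!\cdot\!\nabla\varphi
+\frac{\nabla(\varphi_s-\phi_s)\!\cdot\!\nabla(\varphi-\phi)}{2g}\Big].
\end{equation*}
As in Ref.~\cite{gll}, one field appears only linearly and acts as a Lagrange multiplier. Integration over $\varphi_s$ imposes
\begin{equation}
\varphi=t\phi,\qquad t\equiv\frac1{1+2g}=\frac{1-\lambda}{1+\lambda}.
\label{tg}
\end{equation}
The integral in the exponent then equals $t\int\nabla\phi_s\cdot\nabla\phi$. We show below that this $t$ is the one defined in (\ref{deft}).

Finally we restore $f$. It shifts $\phi_1$ and $\phi_2$ by the same imaginary random field, and so leaves $\phi$ unchanged. The exponent is linear in $\phi_s$, so the average over $f$ only adds a multiple of $\int(\nabla\phi)^2$. We arrive at
\begin{align}
\ln{\cal R}={}&-\frac t{8\pi}\int\big[(\nabla\phi_1)^2-(\nabla\phi_2)^2\big]\nonumber\\
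&-\frac\sigma{8\pi}\int(\nabla\phi)^2+{\cal D}[t\phi],
\label{master}
\end{align}
with $\sigma$ a nonuniversal constant. No expansion in $g$ has been made, and $0<g<\infty$ covers the whole interval $1>t>0$.

The trace in (\ref{det}) needs a momentum cutoff $\Lambda\sim1/a$, but only at second order in $\varphi$. To see this, expand $e^{-\varphi/2}\Pi e^{\varphi/2}$ in nested commutators of $\Pi$ with $\varphi$. In Fourier space $\Pi$ is the phase $\Pi_\bk=e^{-2i\arg\bk}$, and at large $k$ each commutator differentiates it once. The term of order $\varphi^n$ therefore falls off as $k^{-n}$, and its trace converges for $n\ge3$. At $n=2$ the divergence is logarithmic, and a change of cutoff only redefines $\sigma$.

\paragraph*{Analytical Results:}
We begin by identifying the temperature. To second order in the sources, (\ref{source}) gives
\begin{equation}
\ln{\cal R}=-\tfrac12\overline{\langle X[\phi_1]^2\rangle_c}
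+\tfrac12\overline{\langle X[\phi_2]^2\rangle_c}
-\tfrac12\overline{\langle X[\phi]\rangle^2}.
\label{second}
\end{equation}
The thermal terms must match the first line of (\ref{master}), which yields $\overline{\langle\theta_\bp\theta_{-\bp}\rangle_c}=4\pi t/p^2$. The parameter in (\ref{tg}) is thus $K_g/K$.

The disorder-induced displacement comes from the second line. To second order $U=e^Y$ with $Y=\Pi\varphi\Pi^{-1}-\varphi$. The matrix elements of $Y$ are $\varphi_\bp(\Pi_{\bk+\bp}/\Pi_\bk-1)$, so $\Tr Y=0$. With $\int_\bp=\int d^2\bp/(2\pi)^2$,
\begin{equation}
{\cal D}^{(2)}=-\frac{\lambda^2}{2(1-\lambda^2)^2}\int_\bp|\varphi_\bp|^2
\int_\bk|\Pi_{\bk+\bp}-\Pi_\bk|^2 .
\end{equation}
For $k\gg p$ the last integrand is $4|\bk\times\bp|^2/k^4$, so the $\bk$ integral is $(p^2/\pi)[\ln(\Lambda/p)+{\rm const}]$. From (\ref{tg}),
\begin{equation}
\frac{t^2\lambda^2}{(1-\lambda^2)^2}=\frac{(1-t^2)^2}{16}.
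\end{equation}
Comparison with the last term of (\ref{second}) now gives
\begin{equation}
\overline{\langle\theta_\bp\rangle\langle\theta_{-\bp}\rangle}
=\frac{\pi(1-t^2)^2\ln(\Lambda/p)+{\rm const}}{p^2}.
\label{sd}
\end{equation}
Multiplying by $2(1-\cos\bp\cdot\br)$ and integrating over $\bp$, we obtain (\ref{defA}) with the amplitude (\ref{main}). The width measured in Ref.~\cite{zlh} on a sample of size $L$ is the integral of (\ref{sd}) over $p>1/L$, divided by $G^2$:
\begin{equation}
\overline{W_D^2}\simeq C_2\ln^2L,\qquad
C_2=\frac1{\pi^2}\Big(1-\frac{K_g^2}{K^2}\Big)^2 .
\label{c2}
\end{equation}

The same functional determines all the cumulants of $\Delta\theta=\theta(0)-\theta(z_0)$, where $|z_0|=r$. Take $\phi_2=0$ and $\phi_1=2q\ln|w|$ with $w=z/(z-z_0)$, smoothed within a distance $a$ of the two points. Then ${\cal R}=\overline{\langle e^{iq\Delta\theta}\rangle}$.

The operator $\Pi$ maps the $d\bar z$ part of a differential $dF$ to its $dz$ part, an operation which is conformally invariant. The cutoff-independent terms of ${\cal D}$ may therefore be computed in the $w$ plane. There $e^\varphi=|w|^{2tq}$ on an annulus of logarithmic width $2\ln(r/a)$, and $\varphi$ is constant on either side of it.

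For $F=|w|^{\kappa}e^{il\arg w}$ with integer $l$, we have $\db F=(\kappa-l)F/2\bar w$ and $\partial F=(\kappa+l)F/2w$. Thus $\Pi$ sends $F/\bar w$ to $F/w$ times $(\kappa+l)/(\kappa-l)$. The modes $F/w$ with $\kappa=i\nu$ form an orthogonal basis. When $U$ acts on such a mode, $\Pi^{-1}$ is applied at $\kappa=i\nu-tq$ and $\Pi$ at $\kappa=i\nu+tq$. The eigenvalue is
\begin{equation}
U_{l\nu}=\frac{\nu^2+(l+tq)^2}{\nu^2+(l-tq)^2}.
\end{equation}
Using (\ref{tg}) once more, we find
\begin{gather}
\frac{1-\lambda^2U_{l\nu}}{1-\lambda^2}=\frac{\nu^2+\omega_l(q)^2}{\nu^2+(l-tq)^2},\\
\omega_l(q)=\sqrt{(l-q)(l-t^2q)} .
\end{gather}

The trace is $2\ln(r/a)\sum_l\int d\nu/2\pi$. The two ends of the annulus add only $O(1)$ at each order, since for $l\ne0$ the kernel of $\Pi$ decays exponentially in $\ln|w|$. The $\nu$ integral of the logarithm is $\omega_l(q)-|l-tq|$, which vanishes for $l=0$. We pair $l$ with $-l$ and remove the $q^2$ term, which is already known from (\ref{sd}). The result is
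\begin{equation}
\ln\overline{\langle e^{iq\Delta\theta}\rangle}
=-\tfrac12Aq^2\ln^2\frac ra-\eta(q)\ln\frac ra+O(1),
\label{char}
\end{equation}
where
\begin{align}
\eta(q)=\eta_0q^2+2\sum_{l=1}^\infty\Big[&2l-\omega_l(q)-\omega_l(-q)\nonumber\\
&-\frac{(1-t^2)^2q^2}{4l}\Big]
\label{eta}
\end{align}
and only $\eta_0$ is nonuniversal. Equation (\ref{char}) has been derived order by order in $q$, and the series for $\eta$ converges for $|q|<1$.

Define polynomials $b_n(t)$ by
\begin{equation}
\sqrt{(1-x)(1-t^2x)}=1-\sum_{n\ge1}b_n(t)\,x^n .
\end{equation}
Then the even cumulants are, for $n\ge2$,
\begin{equation}
\overline{\langle\Delta\theta^{2n}\rangle}^{\,\rm cum}
\simeq4(-1)^{n+1}(2n)!\,\zeta(2n-1)\,b_{2n}(t)\ln\frac ra ,
\label{cum}
\end{equation}
with $\zeta$ the Riemann zeta function. The odd cumulants do not grow with $r$. For example, $b_4=(1-t^2)^2(5+6t^2+5t^4)/128$, so that
\begin{equation*}
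\overline{\langle\Delta\theta^{4}\rangle}^{\,\rm cum}
\simeq-\tfrac34\zeta(3)(1-t^2)^2(5+6t^2+5t^4)\ln\frac ra .
\end{equation*}

These formulas can be compared with RG calculations done directly in the elastic model. Equation (\ref{main}) reproduces both known coefficients of $A$~\cite{perret,rlw}. Near $T_g$ we have $b_n=\tau^2/2+O(\tau^3)$ for every $n\ge2$. Equation (\ref{cum}) then reduces to $2(-1)^{n+1}(2n)!\,\zeta(2n-1)\tau^2\ln(r/a)$, which is precisely the result of Le Doussal, Ristivojevic and Wiese~\cite{lrw} for all $n$. The pole of their exponent $\eta(q)$ at $q=1$ is seen to come from expanding the square root $\omega_1(q)$ in $\tau$.

The earlier fermion result corresponds to replacing $\lambda/(1-\lambda^2)=(1-t^2)/4t$ in ${\cal D}^{(2)}$ by $(1-t)/2$. The two agree only to first order in $\tau$. In Ref.~\cite{gll} the diagonal currents are bosonized, while the off-diagonal ones are rewritten using identities of the unperturbed theory. The contact terms of the two sectors are then fixed separately, and we attribute the discrepancy to this step. Here a single supertrace in (\ref{hs}) and the gauge invariance of $\Gamma$ force the relation (\ref{tg}) between $\lambda$ and $t$.

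The universality assumption is most open to doubt at low temperature, where further operators might become relevant~\cite{lds}. We therefore compute $A$ at $T=0$ by a second method that uses no fermions. Consider a dilute bundle of $N$ non-crossing lines with common end points. Let $E_N$ be its ground-state energy. Then $\mu_N=E_N-E_{N-1}$ locates the $N$th step of the magnetization staircase, the analogue of the steps studied in Refs.~\cite{bolle,zlh}.

For Brownian last-passage percolation on $M$ tracks, $-\mu_N$ is distributed, up to scale, as the $N$th largest eigenvalue of an $M\times M$ Gaussian unitary matrix~\cite{lpp}. (For another spectral approach to directed-line glasses, see Ref.~\cite{msk}.) Gustavsson~\cite{gus} proved that for $N\to\infty$ and $N/M\to0$ this eigenvalue is asymptotically Gaussian, with
\begin{equation}
{\rm var}\,\mu_N\simeq\frac{\delta^2}{2\pi^2}\ln N ,
\label{gue}
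\end{equation}
where $\delta$ is the local mean level spacing.

We now compute the same variance in terms of $A$. We assume the standard large-scale description of the glass: an elastic medium with a random tilt whose variance grows logarithmically with scale~\cite{td,hf}. Let $H(x,y)$ count the lines, so that their density is $\rho=\partial_xH$ and their slope is $s=-\partial_yH/\rho$. Up to terms linear in $\nabla H$, the mean energy density of a dilute array is $\frac12\rho s^2+\frac12c\rho^2$~\cite{kardar}, with the line tension set to one. Its Hessian $\mathsf K$ is given by
\begin{equation}
\nabla\chi\cdot\mathsf K\nabla\chi=c(\partial_x\chi)^2+(\partial_y\chi+s\,\partial_x\chi)^2/\rho ,
\end{equation}
and $\det\mathsf K=c/\rho$.

In area-preserving local coordinates that make $\mathsf K$ isotropic, a tilt energy $-{\bf F}\cdot\nabla H$ of variance $\Sigma$ gives $\overline{|\theta_\bp|^2}=4\pi^2\Sigma/(p^2\det\mathsf K)$. By (\ref{defA}) this must equal $2\pi A\ln(\Lambda/p)/p^2$. On the scale of the bundle, which spans $N$ line spacings, we thus have $\Sigma\simeq(A/2\pi)\det\mathsf K\,\ln N$. Adding one line changes the mean profile by $\chi=\partial H/\partial N$ and the random energy by $-\int{\bf F}\cdot\nabla\chi$. Therefore
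\begin{align}
\delta&=\int\nabla\chi\cdot\mathsf K\nabla\chi,\\
{\rm var}\,\mu_N&\simeq\frac{A\ln N}{2\pi}\int\sqrt{\det\mathsf K}\;\nabla\chi\cdot\mathsf K\nabla\chi .
\label{varmu}
\end{align}

The mean profile minimizes a convex energy and obeys $\partial_ys+s\,\partial_xs=c\,\partial_x\rho$. The solution is
\begin{equation}
\rho=\frac{3N}{4R}\Big(1-\frac{x^2}{R^2}\Big),\qquad s=\frac{xR'}{R},
\end{equation}
where the half-width $R(y)$ satisfies $R''=-3cN/(2R^2)$. For lines that start and end at a point, $R$ is a cycloid:
\begin{equation}
R=R_0\sin^2\xi,\qquad dy=\frac{2R_0^{3/2}}{\sqrt{3cN}}\sin^2\xi\,d\xi ,
\end{equation}
with $0<\xi<\pi$. At fixed length, $R\propto N^{1/3}$. Differentiating $H=\frac34N(x/R-x^3/3R^3)$ then gives $\chi=x/2R$, and so $\nabla\chi\cdot\mathsf K\nabla\chi=c/4R^2$. The two integrals are elementary:
\begin{equation*}
\delta=\pi\sqrt{\frac{cR_0}{3N}},\qquad
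\int\sqrt{\frac c\rho}\,\frac c{4R^2}=\frac{2\pi cR_0}{3N}=\frac{2\delta^2}\pi .
\end{equation*}
All nonuniversal constants cancel, and (\ref{varmu}) becomes ${\rm var}\,\mu_N\simeq A\delta^2\ln N/\pi^2$. Comparison with (\ref{gue}) gives $A(T=0)=\frac12$, the value of (\ref{main}) at $t=0$.

Published ground-state simulations give $0.51$~\cite{zms} and $0.57$~\cite{rb} (as converted in Ref.~\cite{lds}), and $0.39$~\cite{skr} (as quoted in Ref.~\cite{perret}). The last value is the most recent, and the low-temperature dimer data of Ref.~\cite{perret} approach it. Both of our calculations imply that it underestimates the asymptotic amplitude. We have not analyzed the finite-size corrections that would have to account for the difference.

\paragraph*{Conclusion.}
The generating functional of vortex displacements has been reduced, at any disorder strength, to a single determinant. It gives the amplitude of the super-roughness and all higher cumulants as explicit polynomials in $T/T_g$. The results agree with the two-loop amplitude and with the full set of lowest-order cumulants near the transition. At zero temperature the amplitude agrees with an independent calculation from random-matrix level statistics. The sample-to-sample variance of the susceptibility~\cite{hf,zlh} is not fixed by (\ref{master}). It requires two ratios of determinants, and remains open beyond perturbation theory. Equations (\ref{c2}) and (\ref{cum}) contain no adjustable parameter once $K$ is measured, and they can be tested with existing dimer algorithms.

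\end{document}
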